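\documentclass[preprint,aps,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cI}{{\cal I}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fk}{{\mathfrak k}}
\begin{document}

\title{Liouville integrability of the Gowdy three-torus model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hamiltonian Einstein equations are studied for vacuum spacetimes with two commuting spacelike Killing fields, three-torus spatial sections, and both polarizations. The associated linear system defines a difference equation in the spectral parameter, whose connection matrix is a constant of the motion. The Poisson algebra of this matrix is obtained in closed form. It is quadratic, with a trigonometric $r$-matrix that depends on the SL(2) charge, and its linear part is the sl(2) loop algebra. Two real functions on the circle are extracted from the connection matrix and are shown to be in involution. On a dense $G_\delta$ subset of the phase space their differentials have a Lagrangian common kernel, so that they form a complete commuting set. The model is therefore integrable in the sense of Liouville. No smallness assumption is made, and the result persists when the last spatial-diffeomorphism constraint is imposed.
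\end{abstract}

\maketitle

\section{Introduction}

A two-dimensional field theory is often called integrable once it has been written as the compatibility condition of a linear system. Liouville's notion asks for more. There should be explicit constants of the motion which Poisson commute, and which account for half of the phase space. For the standard soliton equations these are found by computing the brackets of a monodromy matrix \cite{ft}. With infinitely many degrees of freedom `half' cannot be checked by counting, and the proper requirement is that the common kernel of the differentials be Lagrangian.

Vacuum gravity with two commuting spacelike Killing fields has an infinite dimensional symmetry group \cite{geroch} and a linear system \cite{bz,bm}. Its simplest spatially closed case is the Gowdy three-torus cosmology \cite{gowdy}. Here there is a special difficulty. The spectral parameter $w$ and the angle $\theta$ enter the linear system through the difference $w-\theta$. The linear system is thus not periodic, although the metric is, and the monodromy around the circle is not conserved.

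Husain \cite{husain} wrote this model as a chiral model with a time dependent coupling, and found infinitely many functionals that commute with the reduced Hamiltonian. These are not constants of the motion. He left open the question of Liouville integrability, and conjectured that suitable observables form the sl(2) affine algebra.\footnote{The functionals with sl(2) indices in Ref.~\cite{husain} are brackets of the global SL(2) charges with an invariant trace. They therefore vanish, and other generators are needed.}

Non-local conserved quantities for two Killing field reductions have been given in Refs.~\cite{ms,husain2}. When space is non-compact and the fields obey fall-off conditions, their Poisson algebra is known to be of Yangian type, by work of Korotkin and Samtleben \cite{ks}; see also Ref.~\cite{br}. On the three-torus, Torre \cite{torre} found the observables of the polarized model, which is linear. Recently Niedermaier and Sedighi Jafari \cite{nsj} constructed one-parameter families of Dirac observables for the unpolarized model from transition matrices of the linear system, without fixing a gauge. Theirs is the closest earlier work, and the existence of infinitely many constants of the motion is not claimed as new here. To our knowledge the Poisson algebra of such constants on the three-torus has not been determined, and no complete commuting set has been found.

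In this paper we solve both problems. We define a conserved matrix $T(w)$, periodic in $w$, and compute its brackets. We then show that the constants of the motion
\begin{equation}
b(w)=\frac{q}{\sin\pi q}\,T_{12}(w),\qquad
\kappa(w)=\tfrac12\tr\bigl[T(w+i0)\,T(w-i0)^{-1}\bigr]
\label{family}
\end{equation}
are in involution, and are complete at generic points. Here $\pm q$ are the eigenvalues of the SL(2) charge, and $w$ is non-real in $b$ and real in $\kappa$.

Several of the tools come from elsewhere. The matrix $T$ is a connection matrix in the sense of Birkhoff \cite{birkhoff}. That such matrices turn rational structures into trigonometric ones is familiar from Ref.~\cite{gtl}, and Stokes data give a Poisson map in a similar way \cite{boalch}. The use of an off-diagonal entry as a commuting family is due to Sklyanin \cite{sklyanin}, and the representation of a symplectic form by a residue follows Krichever and Phong \cite{kp}.

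The paper is arranged as follows. Section II describes the phase space, and Section III gives two identities for the linear system. The constants of the motion are constructed in Section IV, and their algebra is found in Section V. Involution and completeness are proved in Sections VI and VII. Section VIII shows that the conditions needed for completeness are generic, and treats the remaining constraint. The last section contains the conclusions.

\section{Reduced phase space}

We use the time gauge of Refs.~\cite{gowdy,husain}, but work with real metric variables, so that no reality conditions are needed. The line element is
\begin{equation}
ds^2=e^{2\gamma}(-dt^2+d\theta^2)+t\,g_{\alpha\beta}\,dx^\alpha dx^\beta ,
\end{equation}
where $t>0$ and $g(t,\theta)$ is symmetric, positive and unimodular. The period of $\theta$ is a constant of the motion. We hold it fixed and scale it to one. The vacuum equations reduce to
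\begin{equation}
\partial_t(t\,\dot g g^{-1})=(t\,g'g^{-1})' ,
\label{eom}
\end{equation}
together with a quadrature for $\gamma$. Smooth data have a smooth development for all $t>0$ \cite{moncrief}.

Write $g=VV^T$, with $V(\theta)\in{\rm SL}(2,\mathbb R)$ periodic and defined up to a local SO(2) rotation. The symmetric and antisymmetric parts of a matrix $X$ are denoted by $X_\fp$ and $X_\fk$, and $\hat X:=VXV^{-1}$. We set
\begin{equation}
K=(V^{-1}V')_\fk,\qquad P=(V^{-1}V')_\fp,\qquad J=t\,(V^{-1}\dot V)_\fp ,
\end{equation}
and $\nabla=\partial_\theta+\ad K$. The phase space consists of the smooth periodic pairs $(V,J)$, modulo the rotations. A tangent vector $\delta$ is a pair $(\xi,\eta)$ of smooth, periodic, symmetric, traceless matrices, with
\begin{equation}
\delta V=V\xi,\qquad \delta J=\eta,\qquad \delta K=[P,\xi],\qquad \delta P=\nabla\xi .
\end{equation}
In suitable units the symplectic form and the Hamiltonian are
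\begin{equation}
\omega(\delta_1,\delta_2)=\int_0^1 d\theta\,\tr(\eta_1\xi_2-\eta_2\xi_1),\qquad
H=\frac12\int_0^1d\theta\,\tr\Bigl(\frac{J^2}{t}+tP^2\Bigr).
\end{equation}
The Hamiltonian vector field of $F$ is defined by $dF=\omega(\,\cdot\,,Z_F)$, and $\{G,F\}=dG(Z_F)$. Periodicity of $\gamma$ imposes the single constraint
\begin{equation}
\cC:=\int_0^1d\theta\,\tr(JP)=0 ,
\label{constraint}
\end{equation}
which we leave aside until Section VIII.

By (\ref{eom}), the SL(2) charge
\begin{equation}
Q=\int_0^1 d\theta\,\hat J
\end{equation}
is conserved. For a constant traceless $\zeta$, the function $\tr(\zeta Q)$ generates the rotation $\delta V=\zeta V$. Its vector field is
\begin{equation}
Z_\zeta=\bigl((V^{-1}\zeta V)_\fp\,,\ [(V^{-1}\zeta V)_\fk,J]\bigr).
\label{rot}
\end{equation}
We write $\pm q$ for the eigenvalues of $Q$, which are real or imaginary, and $a:=\ad Q$. A point is called {\it non-resonant} if $2q$ is not a non-zero integer. Such points form an open dense set, and we work on this set throughout.

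\section{The linear system}

In this section we recall the linear system, and derive the two local identities on which the bracket calculation rests. Let
\begin{equation}
z=w-\theta,\qquad s=\sqrt{z^2-t^2},
\end{equation}
with the cut on $[-t,t]$ and $s\sim z$ at infinity. For solutions of (\ref{eom}) the equations $\Psi'=A\Psi$, $\dot\Psi=B\Psi$ are compatible \cite{bz,bm}, where
\begin{equation}
A=\Bigl(1-\frac zs\Bigr)\hat P-\frac{\hat J}{s},\qquad
B=\Bigl(1-\frac zs\Bigr)\frac{\hat J}{t}-\frac ts\,\hat P .
\label{lax}
\end{equation}
Both matrices are $O(1/z)$, and are unchanged when $\theta$ and $w$ are increased by one together. For $\chi=V^{-1}\Psi$ the first equation reads
\begin{equation}
\chi'+\cA\chi=0,\qquad \cA=K+\frac{zP+J}{s}.
\end{equation}
We put $\cD=\partial_\theta+\ad\cA$ and $D=\partial_\theta-\ad A$, so that $D\hat X=V(\cD X)V^{-1}$. A subscript $v$ or $w$ will indicate the value of the spectral parameter. The variations are
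\begin{equation}
\delta\cA=[P,\xi]+\frac{z\nabla\xi+\eta}{s},\qquad
\delta A=V(\cD\xi-\delta\cA)V^{-1}.
\label{var}
\end{equation}

Let $w$ be non-real, and let $X$ be a traceless solution of $\cD_wX=0$ on an interval. We associate with it the variation $Z[X]=(\xi_X,\eta_X)$, where
\begin{equation}
\xi_X=\frac{X_\fp}{s},\qquad
\eta_X=\nabla(z\xi_X)+[P,X_\fk]=\frac{t^2X_\fp}{s^3}-\frac{[zJ+t^2P,X_\fk]}{s^2}.
\label{ZX}
\end{equation}
This is an infinitesimal Geroch transformation, as in Ref.~\cite{ks}. It need not be periodic. From (\ref{var}),
\[
\tr(X\delta\cA)=\tr(\eta\xi_X-\xi\eta_X)+(z\tr\xi\xi_X)' .
\]
Since $\tr(X\cD\xi)=(\tr X\xi)'$, we obtain the first identity,
\begin{equation}
\tr(\hat X\,\delta A)=-\tr(\eta\xi_X-\xi\eta_X)+\bigl[(s-z)\tr\xi\xi_X\bigr]' .
\label{id1}
\end{equation}

The second identity gives the action of $Z[X]$ on $A$ at another non-real value $v$. The two parts of $\cD_wX=0$ are
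\[
\nabla X_\fk=-[z_wP+J,\xi_X],\qquad s_w\nabla(s_w\xi_X)=-[z_wP+J,X_\fk].
\]
By the first, the antisymmetric part of $\cD_v(X_\fk+s_v\xi_X)$ is $(v-w)[P,\xi_X]$. By the second, together with $ss'=-z$ and $s_v^2-s_w^2=(v-w)(z_v+z_w)$, its symmetric part is $(v-w)(z_v\nabla\xi_X+\eta_X)/s_v$. Comparison with (\ref{var}) gives
\begin{equation}
Z[X]\,A(v)=-D_v\hat\Lambda,\qquad
\Lambda=\frac{X+\bigl[(s_v-z_v)-(s_w-z_w)\bigr]\xi_X}{v-w}.
\label{id2}
\end{equation}

\section{Constants of the motion}

We now construct $T$ and $\kappa$. Let $U(\theta,\theta';w)$ be the transport matrix of $\Psi'=A\Psi$, and let $S(w)=U(0,-1;w)$. This is holomorphic off $[-1-t,t]$, with $S=1-Q/w+O(w^{-2})$. We look for solutions that obey $\Psi(\theta+1;w+1)=\Psi(\theta;w)$. At $\theta=0$ this is the difference equation
\begin{equation}
\Psi(w)=S(w)\Psi(w+1).
\label{diff}
\end{equation}
We include Birkhoff's construction \cite{birkhoff}, because its dependence on the data is needed.

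The expression $Y(w)(\pm w)^Q$, with $Y=1+\sum_{k\ge1}Y_kw^{-k}$, solves (\ref{diff}) formally if $Y(w)=S(w)Y(w+1)(1+1/w)^Q$. At order $w^{-k-1}$ this expresses $(k+a)Y_k$ in terms of the earlier coefficients. At a non-resonant point $k+a$ is invertible, so $Y$ exists and is unique.

Let $\Psi^{(p)}_\pm$ be obtained by truncating $Y$ after $w^{-p}$, where $p>2\|Q\|$. Then
\[
\Theta_\pm(w):=\Psi^{(p)}_\pm(w)^{-1}S(w)\Psi^{(p)}_\pm(w+1)=1+O(|w|^{2\|Q\|-p-2}).
\]
The products
\begin{align}
\Psi_+(w)&=\Psi_+^{(p)}(w)\,\Theta_+(w)\,\Theta_+(w+1)\cdots,\nonumber\\
\Psi_-(w)&=\Psi_-^{(p)}(w)\,\Theta_-(w-1)^{-1}\Theta_-(w-2)^{-1}\cdots
\end{align}
converge for large $|w|$ in any half plane $\pm\re w\ge{\rm const}$, and solve (\ref{diff}). They do not depend on $p$, because two choices differ by a periodic right factor that tends to one. As $p$ is arbitrary, $\Psi_\pm(\pm w)^{-Q}$ has the asymptotic expansion $Y$. For the same reason as before, $\det\Psi_\pm=1$.

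The construction uses only $S$. It applies to any complex $S$ near the given one, in the supremum norm on the exterior of a thin rectangle around $[-1-t,t]$, with $S(\infty)=1$. All estimates are locally uniform in this norm. Hence $\Psi_\pm$ depend holomorphically on $S$, and by Cauchy's estimates the expansions may be differentiated with respect to the data.

By transport we obtain $\Psi_+(\theta;w)$ for $z\notin(-\infty,t]$, and $\Psi_-(\theta;w)$ for $z\notin[-t,\infty)$. In the respective half planes they have the expansions
\begin{equation}
\Psi_\pm\sim\Bigl(1+\frac{y_1(\theta)}{z}+\cdots\Bigr)(\pm z)^Q,\qquad y_1'=Q-\hat J .
\label{asym}
\end{equation}
The coefficients are periodic, and are the same for both signs. These properties characterize $\Psi_\pm$, so the base point $\theta=0$ plays no special role. For non-real $w$ we define
\begin{equation}
T(w)=\Psi_-(\theta;w)^{-1}\Psi_+(\theta;w).
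\end{equation}
This matrix is independent of $\theta$, unimodular, holomorphic, and of period one in $w$. It obeys $T(\bar w)=\overline{T(w)}$. From (\ref{asym}),
\begin{equation}
T(w)\to e^{\pm i\pi Q}\qquad{\rm as}\qquad \im w\to\pm\infty .
\label{Tinf}
\end{equation}
The convergence is exponential, since $T$ is a power series in $e^{\pm2\pi iw}$.

Along a solution of (\ref{eom}), compatibility gives $\dot S(w)=B(0;w)S(w)-S(w)B(0;w+1)$. Therefore $\dot\Psi_\pm-B\Psi_\pm$ solves (\ref{diff}). Its expansion is $(\dot Y-BY)(\pm w)^Q$, which is a formal solution with no constant term, and so vanishes by the recursion above. Then $\Psi_\pm^{-1}(\dot\Psi_\pm-B\Psi_\pm)$ is periodic and tends to zero, and hence is zero. It follows that {\it $T(w)$ is a constant of the motion}.

We next consider real $w$. We have $|s|\ge|(\re z)^2-t^2|^{1/2}$, and the inverse of the right hand side is locally integrable. So the transport matrices and their variations are continuous up to the real axis from either side. The boundary value $\cA(w+i0)$ is real for $|z|>t$. For $|z|<t$ we put $\theta=w-t\cos\vartheta$, and find
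\begin{equation}
\cA\,d\theta=\bigl[\,t\sin\vartheta\,K-i(t\cos\vartheta\,P+J)\bigr]d\vartheta,\qquad 0\le\vartheta\le\pi ,
\label{cut}
\end{equation}
which is smooth and lies in su(2). Let $\Phi(\theta)$ solve $\Phi'+\cA\Phi=0$ with $\Phi(w-t)=1$. With $\chi_\pm=V^{-1}\Psi_\pm$, define
\[
R=\Phi(w+t)\in{\rm SU}(2),\qquad G_\pm=\chi_\pm(w\mp t;w)\in{\rm SL}(2,\mathbb R).
\]
Then
\begin{equation}
T(w+i0)=G_-^{-1}RG_+,\qquad T(w-i0)=G_-^{-1}\bar RG_+ .
\label{fact}
\end{equation}
Data attached to the ends of the cut are also the basis of Alekseev's monodromy transform \cite{alekseev}. In Euler angles $R=k_-e^{i\beta\sigma_3}k_+$ with $k_\pm\in{\rm SO}(2)$, and the function $\kappa$ of (\ref{family}) is
\begin{equation}
\kappa(w)=\tfrac12\tr(R^TR)=\cos2\beta .
\end{equation}

It remains to check that these functionals have smooth Hamiltonian vector fields. For $\kappa$ we use the smeared functionals $\kappa_f=\int_0^1f\kappa\,dw$, with $f$ smooth and periodic. We have
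\[
\delta\kappa=-\int_{w-t}^{w+t}d\theta\,\tr(\Phi R^TR\,\Phi^{-1}\delta\cA).
\]
By (\ref{cut}), $d\kappa_f$ is an integral over $(w,\vartheta)$ of smooth kernels against $\xi$, $\xi'$ and $\eta$. Changing from $w$ to $\theta$ at fixed $\vartheta$, and integrating by parts, gives a smooth $Z_{\kappa_f}$.

Now let $F$ be an entry of $T(w)$, and choose the rectangle above to miss $w+\mathbb Z$. Writing $\delta S$ by Cauchy's formula on a contour inside the rectangle gives $dF=\oint dw'\tr[k(w')\delta S(w')]$, with $k$ continuous, and holomorphic in the data. Also $\delta S=S\int_{-1}^0d\theta\,U^{-1}\delta A\,U$, where $U=U(\theta,-1)$. So (\ref{id1}) shows that, for variations supported in $(-1,0)$, the differential $dF$ is $\omega$-dual to a smooth field. The base point is arbitrary, and a partition of unity gives a smooth periodic $Z_F$. It is holomorphic in any parameter on which the data depend holomorphically.

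\section{Poisson algebra}

In this section we compute the brackets of $T$. Let $F$ be a function of $T(w)$ for one non-real $w$. Define traceless matrices $E_\pm$ by
\begin{equation}
dF=\tr(E_+T^{-1}\delta T)=\tr(E_-\,\delta T\,T^{-1}),\qquad E_-=T(w)E_+T(w)^{-1}.
\end{equation}
Under $Z_\zeta$ we have $\delta A=[\zeta,A]=D\zeta$ and $\delta T=[\zeta,T]$. Antisymmetry of the bracket then gives
\begin{equation}
\{Q,F\}=E_+-E_- .
\label{QF}
\end{equation}
For the moment we suppose that $2\|Q\|<\nu<1/2$, so that $\|y^{\pm a}\|\le y^\nu$ for $y\ge1$. This restriction is removed below.

Let $\hat X=\Psi_+E_+\Psi_+^{-1}=\Psi_-E_-\Psi_-^{-1}$. The translate $X_n(\theta)=X(\theta-n)$ solves $\cD_{w+n}X_n=0$. For bounded $\theta$, (\ref{asym}) gives
\begin{equation}
\hat X_n=|n|^aE_\pm+O(|n|^{\nu-1}),\qquad n\to\pm\infty .
\label{Xn}
\end{equation}
Since $(\Psi^{-1}\delta\Psi)'=\Psi^{-1}\delta A\,\Psi$, we have for any integer $L$
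\[
dF=\int_{-L}^Ld\theta\,\tr(\hat X\delta A)+\tr(E_+\Psi_+^{-1}\delta\Psi_+)\big|_{-L}-\tr(E_-\Psi_-^{-1}\delta\Psi_-)\big|_{L}.
\]
At both ends $\Psi^{-1}\delta\Psi=L^{-Q}\delta(L^Q)+O(L^{\nu-1})$, and $L^{-Q}\delta(L^Q)=\int_1^Ldy\,y^{-a-1}\delta Q$. We insert (\ref{id1}), whose boundary term is $O(L^{\nu-2})$, and fold the integral back to $[0,1]$. This gives
\begin{equation}
Z_F=\lim_{L\to\infty}\Bigl(Z_{\zeta_L}-\sum_{n=1-L}^{L}Z[X_n]\Bigr),\qquad
\zeta_L=\int_1^Ldy\,y^{a-1}(E_+-E_-).
\label{ZF}
\end{equation}
By (\ref{rot}), (\ref{ZX}) and (\ref{Xn}), $Z[X_n]$ equals $Z_\zeta$ with $\zeta=\pm|n|^{a-1}E_\pm$, up to $O(|n|^{\nu-2})$. The same holds for its $\theta$ derivatives, so the limit converges smoothly on bounded intervals.

Let $v$ be non-real, with $c:=v-w\notin\mathbb Z$. Applying (\ref{id2}) to each term of (\ref{ZF}) gives
\begin{equation}
Z_FA(v)=D_v\Xi,\qquad \Xi=\lim_{L\to\infty}\Bigl(\zeta_L+\sum_{n=1-L}^{L}\hat\Lambda_n\Bigr).
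\label{Xi}
\end{equation}
We need $\Xi$ at $\theta=\mp m$, for large integers $m$. Put $k=n\pm m$. As $s-z$ is bounded, the numerator of $\hat\Lambda_n(\mp m)$ is $|k|^aE_{{\rm sgn}\,k}+O((1+|k|)^{\nu-1})$, uniformly in $m$. Its denominator is $c\pm m-k$. The errors add up to $O(m^{\nu-1}\log m)$, a quantity which we denote by $\epsilon_m$. Thus
\begin{equation}
\Xi(\mp m)=\lim_{L\to\infty}\Bigl[\zeta_L+\sum_{k=1}^Lk^a\Bigl(\frac{E_+}{c\pm m-k}+\frac{E_-}{c\pm m+k}\Bigr)\Bigr]+\epsilon_m .
\label{Xim}
\end{equation}

The sums are evaluated in terms of the odd functions
\begin{equation}
\phi(a)=\pi\cot\pi a-\frac1a,\qquad \psi(a)=\frac{\pi}{\sin\pi a}-\frac1a ,
\end{equation}
which are regular at $a=0$. We have
\begin{align}
\lim_{L\to\infty}\Bigl[\sum_{k=1}^L\frac{k^a}{m+c-k}+\int_m^Ldy\,y^{a-1}\Bigr]&=m^a\bigl(\pi\cot\pi c+\phi(a)\bigr)+\epsilon_m,\label{sum1}\\
\lim_{L\to\infty}\Bigl[\sum_{k=1}^L\frac{k^a}{m+c+k}-\int_m^Ldy\,y^{a-1}\Bigr]&=-m^a\psi(a)+\epsilon_m .\label{sum2}
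\end{align}
To prove (\ref{sum1}), write $k^a=m^a+(k^a-m^a)$. By the reflection formula for the digamma function, $\sum_{k\le L}(m+c-k)^{-1}+\log(L/m)$ tends to $\pi\cot\pi c+O(1/m)$. In the second part, dropping $c$ from the denominator costs $\epsilon_m$. What remains is the sum over the integers of $(y^a-m^a)/(m-y)$. This function has total variation $O(m^{\nu-1})$ on $[1,\infty)$, and integral $O(m^{\nu-1})$ on $[0,1]$. The sum may therefore be replaced by the integral from zero. After rescaling $y$ by $m$ we are left with $m^a$ times
\[
{\rm p.v.}\int_0^\infty dy\,\Bigl(\frac{y^a}{1-y}+1_{y>1}\,y^{a-1}\Bigr)=\phi(a).
\]
This is Euler's integral for $-1<\re a<0$, and it extends analytically to $|\re a|<1$. Equation (\ref{sum2}) follows in the same way from $\int_0^\infty dy\,y^a/(1+y)=-\pi/\sin\pi a$, with no pole to treat.

Using these formulas in (\ref{Xim}), with $c$ replaced by $-c$ for the lower sign, we find
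\begin{equation}
\Xi(\mp m)=\zeta_m+m^a\lambda_\pm+\epsilon_m,\qquad
\lambda_\pm=\bigl(\pi\cot\pi(v-w)\pm\phi(a)\bigr)E_\pm\mp\psi(a)E_\mp .
\label{lambda}
\end{equation}
Now let $\delta=Z_F$. By (\ref{QF}), $\zeta_m=\delta(m^Q)m^{-Q}$. Hence $\delta\Psi_\pm\Psi_\pm^{-1}=\zeta_m+\epsilon_m$ at $\theta=\mp m$. By (\ref{Xi}) the matrices $\Psi_\pm^{-1}(\delta\Psi_\pm-\Xi\Psi_\pm)$ do not depend on $\theta$. At $\theta=\mp m$ they equal $-\lambda_\pm+O(m^{2\nu-1}\log m)$, so they are exactly $-\lambda_\pm$. The field $\Xi$ cancels in $T=\Psi_-^{-1}\Psi_+$, and we obtain
\begin{equation}
\{T(v),F\}=\lambda_-T(v)-T(v)\lambda_+ .
\label{main}
\end{equation}

To remove the restriction on $Q$, replace $J$ by $\tau J$ with $\tau\in\mathbb C$, and keep $E_+$ fixed. The resonant values of $\tau$ form a closed discrete set. On its complement, which is connected, both sides of (\ref{main}) are holomorphic by Section IV. The derivation above did not use the reality of $J$, and it applies for small $|\tau|$. The identity therefore holds at $\tau=1$. The case $v-w\in\mathbb Z$ follows by taking a limit.

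Let $\Pi$ be the sl(2) Casimir tensor for the trace form, and let $\phi_{12}=(\phi(a)\otimes1)\Pi$ and $\psi_{12}=(\psi(a)\otimes1)\Pi$. With $T^1=T(v)\otimes1$ and $T^2=1\otimes T(w)$, equation (\ref{main}) says that {\it at every non-resonant point, and for $v$ and $w$ in either half plane,}
\begin{align}
\{T^1,T^2\}={}&\pi\cot\pi(v-w)\,[\Pi,T^1T^2]-\phi_{12}T^1T^2-T^1T^2\phi_{12}\nonumber\\
&+T^1\psi_{12}T^2+T^2\psi_{12}T^1 .
\label{algebra}
\end{align}
Together with (\ref{QF}) and the sl(2) brackets of $Q$, this is a closed algebra. It is the first main result of the paper. Up to normalization, $\phi_{12}$ is the dynamical $r$-matrix of Alekseev and Meinrenken \cite{am}. As a check, the limit $v\to i\infty$ of (\ref{main}) reproduces the bracket of $e^{i\pi Q}$ implied by (\ref{QF}).

We can now compare with the conjecture of Ref.~\cite{husain}. Define conserved matrices $I_n$ by $I_0=Q$, $I_{-n}=\bar I_n$, and
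\[
T(w)=e^{i\pi Q}+2\pi i\sum_{n\ge1}I_ne^{2\pi inw},\qquad \im w>0 .
\]
To first order in $I(\theta)=\sum_nI_ne^{2\pi in\theta}$, we have $T=1+{\cal T}$, where
\[
{\cal T}(w)=-\pi\int_0^1d\theta\,\cot\pi(w-\theta)\,I(\theta).
\]
Since $\psi(a)-\phi(a)=\pi\tan(\pi a/2)$, the linear part of (\ref{main}) is
\[
\{{\cal T}(v),\tr E{\cal T}(w)\}=\pi\cot\pi(v-w)\,[E,{\cal T}(v)-{\cal T}(w)]-\pi^2[E,Q].
\]
By the addition formula for the cotangent, this is equivalent to
\begin{equation}
\{\tr E'I_m,\tr EI_n\}=\tr\bigl([E',E]\,I_{m+n}\bigr)+O(I^2).
\end{equation}
So the conjectured affine algebra appears, at level zero, as the linear part of (\ref{algebra}).

\section{Involution}

We now show that the functionals (\ref{family}) commute. Take $F=T_{12}(w)$, and let $e$ be the matrix whose only non-zero entry is $e_{21}=1$. Then $E_+$ and $E_-$ are the traceless parts of $eT(w)$ and $T(w)e$. Since $a^3=4q^2a$, we have $\phi(a)=\phi(2q)\,a/2q$, and likewise for $\psi$. Put
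\[
\Sigma=T_{12}(w)\,(T_{11}-T_{22})(v)-T_{12}(v)\,(T_{11}-T_{22})(w).
\]
Matrix multiplication gives
\begin{align*}
\bigl(E_-T(v)-T(v)E_+\bigr)_{12}&=0,\\
\bigl([Q,E_-]T(v)+T(v)[Q,E_+]\bigr)_{12}&=Q_{12}\Sigma,\\
\bigl([Q,E_+]T(v)+T(v)[Q,E_-]\bigr)_{12}&=-Q_{12}\Sigma .
\end{align*}
Also $\phi(2q)+\psi(2q)=\pi\cot\pi q-1/q$. Therefore (\ref{main}) gives
\begin{equation}
\{T_{12}(v),T_{12}(w)\}=-\frac{Q_{12}\Sigma}{2q}\Bigl(\pi\cot\pi q-\frac1q\Bigr).
\end{equation}
This does not vanish, but it can be cancelled by a normalization. As $q^2=\frac12\tr Q^2$,
\[
\{T_{12},q^2\}=[Q,T]_{12}=2Q_{11}T_{12}-Q_{12}(T_{11}-T_{22}).
\]
For an even function $N(q)$ it follows that
\begin{equation}
\{NT_{12}(v),NT_{12}(w)\}=-\frac{N^2Q_{12}\Sigma}{2q}\Bigl(\pi\cot\pi q-\frac1q+\frac1N\frac{dN}{dq}\Bigr).
\end{equation}
The right hand side is zero for $N=q/\sin\pi q$, which is real, finite and non-zero at every non-resonant point. Thus $\{b(v),b(w)\}=0$. Because $\overline{b(w)}=b(\bar w)$, all the real and imaginary parts commute.

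For fixed non-real $w$, the matrices $\lambda_\pm$ are continuous as $v$ crosses the real axis. By (\ref{main}), the variation of $T(v+i0)T(v-i0)^{-1}$ under $Z_F$ is then a commutator with $\lambda_-$. Hence $\kappa_f$ commutes with every entry of $T(w)$. It also commutes with $Q$, being SL(2) invariant. Equivalently, $Z_{\kappa_f}$ annihilates $T(w)$ for all non-real $w$. It then annihilates the boundary values of $T$, and so annihilates $\kappa$. We conclude that {\it at every non-resonant point}
\begin{equation}
\{b(v),b(w)\}=\{b(w),\kappa_f\}=\{\kappa_f,\kappa_{f'}\}=0 .
\label{inv}
\end{equation}

By (\ref{Tinf}), $b(w)=iQ_{12}+\sum_{n\ge1}b_ne^{2\pi inw}$ in the upper half plane. So $b$ carries the same information as the real function $\im b(w+i0)$. With $\kappa$ we have two real functions on the circle, which is the number expected for two polarizations.

\section{Completeness}

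In this section we turn the count just made into a proof. Let $\cL$ be the space of real tangent vectors that annihilate $b(w)$ for all non-real $w$, and $\kappa(w)$ for all real $w$. By (\ref{inv}), it contains the Hamiltonian vector fields of the real members of the family. We call a non-resonant point {\it regular} if $Q_{12}\ne0$ and the function
\begin{equation}
\mu(w)=\im\bigl[T_{11}(w+i0)\,\overline{T_{12}(w+i0)}\,\bigr]
\end{equation}
is non-zero on a dense set of real $w$. We will show that $\cL$ is Lagrangian at such points.

We first express $\omega$ in terms of the factors in (\ref{fact}). Let $\delta_1,\delta_2$ be real tangent vectors, with $\delta_1Q=0$. By (\ref{asym}),
\[
M_\pm:=\delta_1\chi_\pm\,\chi_\pm^{-1}=-\xi_1+\frac{M(\theta)}{z}+O(z^{-2}),\qquad \hat M=\delta_1y_1 .
\]
The matrix $M$ is periodic, and $M'+[K+P,M]=-\eta_1-[\xi_1,J]$. Define
\begin{equation}
\cI_\pm(z)=\int_0^1d\theta\,\tr(M_\pm\,\delta_2\cA)\big|_{w=\theta+z}.
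\end{equation}
Now $\delta_2\cA=\xi_2'+[K+P,\xi_2]+\eta_2/z+O(z^{-2})$. An integration by parts therefore gives
\[
\cI_\pm(z)=\cI_0+\frac{\omega(\delta_1,\delta_2)}{z}+O(z^{-2}),
\]
with the same real constant $\cI_0$ for both signs.

Integrate counterclockwise along a large upper semicircle centered at $-t$, using $\cI_+$ on the right half and $\cI_-$ on the left half. The imaginary part tends to $\pi\omega(\delta_1,\delta_2)$. We deform the two arcs onto the real axis and the line $\re z=-t$. The singularities at $z=\pm t$ are $O(1/s)$, and are integrable. Since $\cI_\pm$ is real for $\pm z>t$, we get
\begin{equation}
\pi\omega(\delta_1,\delta_2)=-\im\int_{-t}^tdz\,\cI_+(z+i0)+\im\int_{-t}^{-t+i\infty}dz\,(\cI_+-\cI_-).
\label{contour}
\end{equation}

Put $\alpha_i^\pm=\delta_iG_\pm G_\pm^{-1}$, which are real, and $\rho_i=R^{-1}\delta_iR\in{\rm su}(2)$. By periodicity, the first term of (\ref{contour}) is an integral over $0<w<1$ and $|\theta-w|<t$. In this region $M_+=\delta_1\Phi\,\Phi^{-1}+\Phi\alpha_1^+\Phi^{-1}$. Both $\delta_1\Phi\,\Phi^{-1}$ and $\delta_2\cA$ lie in su(2), so the trace of their product is real. Using $(\Phi^{-1}\delta_2\Phi)'=-\Phi^{-1}\delta_2\cA\,\Phi$, we find that the first term equals $\im\int_0^1dw\,\tr(\alpha_1^+\rho_2)$.

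For the second term, we have $M_+-M_-=\chi_-\delta_1T\,T^{-1}\chi_-^{-1}$. Hence
\[
\tr[(M_+-M_-)\delta_2\cA]=-\partial_\theta|_w\tr(\delta_1T\,T^{-1}\chi_-^{-1}\delta_2\chi_-).
\]
Here $\partial_\theta|_w=\partial_\theta|_z-\partial_z$, and the trace on the right is periodic in $\theta$ at fixed $z$. It follows that $\cI_+-\cI_-=dW/dz$, where
\[
W(z)=\int_0^1d\theta\,\tr(\delta_1T\,T^{-1}\chi_-^{-1}\delta_2\chi_-)\big|_{w=\theta+z}.
\]
At $-t+i\infty$ the function $W$ vanishes, because $\delta_1T$ decays exponentially and the other factors grow at most like a power. At $z=-t$ we have $\chi_-=G_-$, and
\begin{equation}
\delta T\,T^{-1}=G_-^{-1}\bigl[R(\rho+\alpha^+)R^{-1}-\alpha^-\bigr]G_- .
\label{dT}
\end{equation}
Discarding the real quantity $\tr(\alpha_1^-\alpha_2^-)$, we arrive at
\begin{equation}
\pi\omega(\delta_1,\delta_2)=\int_0^1dw\ \im\tr\bigl[\alpha_1^+\rho_2-(\rho_1+\alpha_1^+)R^{-1}\alpha_2^-R\,\bigr].
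\label{omega}
\end{equation}
The integrand is continuous in $w$.

Suppose now that the point is regular, that $\delta_1,\delta_2\in\cL$, and still that $\delta_1Q=0$. Since $\delta_ib=0$, we have $\delta_iT_{12}=c_iT_{12}$, where $c_i=-\delta_iN/N$ is real and independent of $w$. In particular $c_1=0$. We evaluate the integrand of (\ref{omega}) at a fixed $w$ with $\mu(w)\ne0$.

By absorbing constant rotations in $G_\pm$ we may take $R=e^{i\beta\sigma_3}$. Let $(\ell_1,\ell_2)$ be the first row of $G_-^{-1}$, and $(r_1,r_2)^T$ the second column of $G_+$. Then
\begin{equation}
T_{12}=e^{i\beta}\ell_1r_1+e^{-i\beta}\ell_2r_2,\qquad \mu=\ell_1\ell_2\sin2\beta .
\label{T12}
\end{equation}
So $\ell_1$, $\ell_2$ and $\sin2\beta$ are all non-zero. For either variation, and for $k,k'\in{\rm so}(2)$, consider the replacement
\[
(\alpha^+,\rho,\alpha^-)\to(\alpha^++k,\ \rho-k+R^{-1}k'R,\ \alpha^-+k').
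\]
It leaves (\ref{dT}) unchanged. It also leaves the integrand unchanged, since the added terms are traces of two real matrices or of two su(2) matrices. The Euler angles are regular coordinates when $\sin2\beta\ne0$, and $\delta_i\kappa=0$ gives $\delta_i\beta=0$. We may therefore arrange that $\rho_1=\rho_2=0$. The integrand becomes $-\im\tr(\alpha_1^+R^{-1}\alpha_2^-R)$. We are still free to add one real multiple of $\sigma_3$ to both $\alpha_i^+$ and $\alpha_i^-$, because $\sigma_3$ commutes with $R$.

Take either variation and drop its label, writing $\delta\ell=-\ell\alpha^-$ and $\delta r=\alpha^+r$. The numbers $e^{\pm i\beta}$ are independent over the reals, so (\ref{T12}) gives $\delta(\ell_jr_j)=c\,\ell_jr_j$ for $j=1,2$. With $d_j=-\delta\ell_j/\ell_j$, this says that $\delta r_j=(d_j+c)r_j$. We use the remaining freedom to make $d_1=d_2=:h$. Then $\ell\alpha^-=h\ell$ and $\alpha^+r=(h+c)r$. The real traceless matrices $C^\pm=G_\pm^{-1}\alpha^\pm G_\pm$ are thus triangular,
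\begin{equation}
C^+=\begin{pmatrix}-h-c&0\\ x&h+c\end{pmatrix},\qquad
C^-=\begin{pmatrix}h&0\\ y&-h\end{pmatrix},
\end{equation}
and $\delta T=TC^+-C^-T$. Restoring the labels, we read off
\[
\delta_1T_{11}=x_1T_{12}-2h_1T_{11},\qquad \delta_2T_{22}-c_2T_{22}=2h_2T_{22}-y_2T_{12}.
\]
On the other hand, using $\det T=1$,
\begin{align*}
\tr(\alpha_1^+R^{-1}\alpha_2^-R)&=\tr(C_1^+T^{-1}C_2^-T)\\
&=(x_1T_{12}-2h_1T_{11})(2h_2T_{22}-y_2T_{12})+2h_1h_2 .
\end{align*}
The last term is real. So the integrand of (\ref{omega}) equals $-\im[\delta_1T_{11}(\delta_2T_{22}-c_2T_{22})]$ for a dense set of $w$, and by continuity for all $w$. Therefore
\begin{equation}
\pi\omega(\delta_1,\delta_2)=-\im\int_0^1dw\,\bigl[\delta_1T_{11}\,(\delta_2T_{22}-c_2T_{22})\bigr](w+i0)=0 .
\label{zero}
\end{equation}
The integral vanishes because its integrand is holomorphic and periodic in the upper half plane, and tends to zero at $i\infty$.

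It remains to remove the condition $\delta_1Q=0$. Every $\delta\in\cL$ has $\delta Q_{12}=0$, since $b(i\infty)=iQ_{12}$. The vectors with $\delta Q=0$ thus have codimension at most two in $\cL$, and by (\ref{zero}) they are $\omega$-orthogonal to $\cL$. The rotation $Z_e$, which is generated by $Q_{12}$, preserves $T_{12}$, $q$ and $\kappa$, and so lies in $\cL$. It is orthogonal to $\cL$, because $\omega(\delta,Z_e)=\delta Q_{12}$. It has $\delta Q=[e,Q]$, which is non-zero as $Q_{12}\ne0$. Hence the radical of $\omega|_\cL$ has codimension at most one. An antisymmetric form with this property is zero, so $\cL\subset\cL^\perp$.

Conversely, a vector in $\cL^\perp$ is orthogonal to the Hamiltonian vector fields of the family. It therefore annihilates $b$ and $\kappa$, and belongs to $\cL$. We have proved that {\it at every regular point the common kernel of the differentials of $b$ and $\kappa$ is Lagrangian},
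\begin{equation}
\cL^\perp=\cL .
\end{equation}
Together with (\ref{inv}), this is the second main result of the paper.

\section{Generic data and the remaining constraint}

We now show that regular points are generic, both in the phase space and on the constraint surface (\ref{constraint}). For later use we add the condition $\kappa_1\ne0$, where $\kappa_1=\int_0^1dw\,\kappa\,e^{-2\pi iw}$. The evolution is a homeomorphism that preserves $Q$, $T$ and $\cC$, so we may assume $t<1/4$.

Global canonical coordinates $(u,y,p_u,p_y)$ are defined by
\begin{equation}
V=\begin{pmatrix}e^u&0\\ ye^u&e^{-u}\end{pmatrix},\qquad J=\tfrac12p_u\sigma_3+e^{-2u}p_y\sigma_1 .
\end{equation}
In these coordinates $\cC=\int_0^1d\theta\,(p_uu'+p_yy')$. As a reference point we take
\[
u=y=p_u=0,\qquad p_y=j(\theta):=\tfrac14+\varepsilon\cos2\pi(\theta-\theta_*),
\]
with $\varepsilon\ne0$ small. Here $Q=\sigma_1/4$, and all the matrices are functions of $\sigma_1$. From (\ref{cut}), $R=e^{i\beta\sigma_1}$, where
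\[
\beta(w)=\frac\pi4+\varepsilon\cos2\pi(w-\theta_*)\int_0^\pi d\vartheta\,\cos(2\pi t\cos\vartheta).
\]
The last integral is positive. Since $\kappa=\cos2\beta$ and $\mu=-\frac12\sin2\beta$, this point has $\kappa_1\ne0$, and $\mu\ne0$ everywhere.

Join it to an arbitrary point $(u,y,p_u,p_y)$ by a straight line with parameter $\tau$, the reference point being at $\tau=0$. The function $q^2$ is entire in $\tau$, and equals $1/16$ at $\tau=0$. So the resonant values of $\tau$ form a closed discrete subset of $\mathbb C$. Off this set $Q_{12}$, $\kappa_1$ and
\[
2i\mu(w)=T_{11}(w+i0)T_{12}(w-i0)-T_{11}(w-i0)T_{12}(w+i0)
\]
are holomorphic in $\tau$, and none of them vanishes at $\tau=0$. Hence all but countably many real $\tau$ give non-resonant points with $Q_{12}\ne0$, $\kappa_1\ne0$, and $\mu(w)\ne0$ for every rational $w$. These are countably many open conditions, so they define a dense $G_\delta$ set in the $C^\infty$ topology.

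If the given point has $\cC=0$, then along the line $\cC=\tau(1-\tau)\int_0^1d\theta\,jy'$. The integral is a sinusoidal function of $\theta_*$ with zero mean, and we choose $\theta_*$ to make it vanish. The line then stays in the constraint surface. Thus {\it the regular points with $\kappa_1\ne0$ contain a dense $G_\delta$ subset of the phase space, and also of the constraint surface}.

It follows that the commuting family is maximal. Let $F$ and $G$ have smooth Hamiltonian vector fields that depend continuously on the point, and suppose that both commute with $b$ and $\kappa$. Then $Z_F,Z_G\in\cL$ at regular points. So $\{F,G\}$ vanishes there, and by continuity it vanishes at all non-resonant points.

Finally we impose the constraint. The field $Z_\cC$ translates the data in $\theta$, and hence translates $T$ in $w$. Where $\kappa_1\ne0$, define $w_0$ modulo one by $e^{2\pi iw_0}\kappa_1>0$, and put
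\begin{equation}
\tilde b(w)=b(w+w_0),\qquad \tilde\kappa(w)=\kappa(w+w_0).
\end{equation}
These commute with $\cC$ and are conserved, so they are fully gauge invariant observables. They are in involution, being functions of $b$ and $\kappa$.

The common kernel of their differentials is $\cL+\mathbb RZ_\cC$. Its intersection with the tangent space of the constraint surface is $(\cL\cap\ker d\cC)+\mathbb RZ_\cC$. At a regular point this space is isotropic, because $\omega(\delta,Z_\cC)=d\cC(\delta)$. It contains the Hamiltonian vector fields of $\tilde b$ and of the smeared $\tilde\kappa$. By the argument at the end of Section VII, its image modulo $Z_\cC$ is Lagrangian. Therefore {\it $\tilde b$ and $\tilde\kappa$ form a complete commuting set at generic points of the fully reduced phase space}.

\section{Conclusions and discussion}

We have obtained two main results for the Gowdy three-torus model with both polarizations. The first is the closed Poisson algebra (\ref{algebra}) of the conserved matrix $T(w)$, whose linear part is the loop algebra anticipated in Ref.~\cite{husain}. The second is that the constants of the motion (\ref{family}) are in involution, and are complete at generic points, before and after the last constraint is imposed. They are computed from the data on one slice by solving linear equations, with no use of the time evolution. This answers the question of Liouville integrability raised in Ref.~\cite{husain}.

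The results have two limitations. The matrix $T$ is defined only at non-resonant points, although $\kappa=\frac12\tr(R^TR)$ makes sense everywhere. Also, completeness has been proved as a statement about tangent spaces. We have not determined the global structure of the level sets, or constructed angle variables on them.

For quantization, (\ref{algebra}) identifies the algebra to be represented. It is a periodic counterpart of the Yangian algebra of the non-compact case \cite{ks}, with the SL(2) charge as a dynamical parameter. The function $\kappa$ is central in it, and would be expected to label representations. One could then try to diagonalize $b$, as in Sklyanin's separation of variables. Whether this can be done in a positive definite Hilbert space is a question that we have not addressed.

\begin{thebibliography}{99}

\bibitem{ft} L. D. Faddeev and L. A. Takhtajan, {\it Hamiltonian methods in the theory of solitons} (Springer-Verlag, Berlin, 1987).

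\bibitem{geroch} R. Geroch, J. Math. Phys. {\bf 13}, 394 (1972).

\bibitem{bz} V. A. Belinskii and V. E. Zakharov, Sov. Phys. JETP {\bf 48}, 985 (1978); D. Maison, Phys. Rev. Lett. {\bf 41}, 521 (1978).

\bibitem{bm} P. Breitenlohner and D. Maison, Ann. Inst. H. Poincar\'e {\bf 46}, 215 (1987).

\bibitem{gowdy} R. H. Gowdy, Ann. Phys. (NY) {\bf 83}, 203 (1974).

\bibitem{husain} V. Husain, `Einstein's equations and the chiral model', gr-qc/9602050.

\bibitem{ms} N. Manojlovi\'c and B. Spence, `Integrals of motion in the two Killing vector reduction of general relativity', gr-qc/9308021.

\bibitem{husain2} V. Husain, `Constants of motion for vacuum general relativity', gr-qc/9703087.

\bibitem{ks} D. Korotkin and H. Samtleben, `Poisson realization and quantization of the Geroch group', gr-qc/9611061; `Yangian symmetry in integrable quantum gravity', hep-th/9710210.

\bibitem{br} D. Bernard and N. Regnault, `Poisson algebra of 2d dimensionally reduced gravity', hep-th/0002207.

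\bibitem{torre} C. G. Torre, `Observables for the polarized Gowdy model', gr-qc/0508008.

\bibitem{nsj} M. Niedermaier and M. Sedighi Jafari, `Dirac observables for Gowdy cosmologies regular at the big bang', SIGMA {\bf 22}, 097 (2026), arXiv:2602.03663.

\bibitem{birkhoff} G. D. Birkhoff, Trans. Amer. Math. Soc. {\bf 12}, 243 (1911).

\bibitem{gtl} S. Gautam and V. Toledano Laredo, `Yangians, quantum loop algebras and abelian difference equations', arXiv:1310.7318.

\bibitem{boalch} P. Boalch, Invent. Math. {\bf 146}, 479 (2001).

\bibitem{sklyanin} E. K. Sklyanin, Prog. Theor. Phys. Suppl. {\bf 118}, 35 (1995).

\bibitem{kp} I. M. Krichever and D. H. Phong, J. Diff. Geom. {\bf 45}, 349 (1997).

\bibitem{moncrief} V. Moncrief, Ann. Phys. (NY) {\bf 132}, 87 (1981).

\bibitem{alekseev} G. A. Alekseev, `Gravitational solitons and monodromy transform approach to solution of integrable reductions of Einstein equations', gr-qc/0001012.

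\bibitem{am} A. Alekseev and E. Meinrenken, Invent. Math. {\bf 139}, 135 (2000).

\end{thebibliography}
\end{document}
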